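\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem (Separation Theorem)}
\newtheorem*{propA}{Proposition A (Finiteness)}
\newtheorem*{thmB}{Theorem B (Counting in the plane)}
\newtheorem*{thmC}{Theorem C (Counting in a sector)}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\BBh}{\widehat{\mathcal B}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ut}{\widetilde U}
\newcommand{\It}{\widetilde I}
\newcommand{\ov}{\overline}

\title{A short proof of the separation theorem\\ for entire transcendental maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
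Let $f$ be a finite composition of entire transcendental functions of finite order with bounded sets of singular values, and suppose that its fixed rays land. Benini and Fagella showed that these rays cut the plane into finitely many regions, each of which holds exactly one interior fixed point or invariant parabolic basin. We give a short proof of their theorem. It rests on one formula for the number of fixed points between two rays that land together, which covers repelling and parabolic landing points alike. The fixed rays themselves are obtained from the contraction principle, so the general theory of dynamic rays is not needed.
\end{abstract}

\section{Introduction}

The iterates of an entire map $f$ divide the plane into the \emph{Fatou set}, where they form a normal family, and its complement, the \emph{Julia set}. Much of what is known about the position of periodic points in these sets comes from \emph{rays}, which are curves of points whose orbits tend to infinity.

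We work with transcendental maps. Let $S(f)$ be the closure of the set of critical and asymptotic values of $f$, and let $\BB$ be the class of entire transcendental maps for which $S(f)$ is bounded. This class is closed under composition. We consider its subclass
\[
\BBh=\{f_1\circ\dots\circ f_k;\ k\geq 1,\ \text{each $f_j\in\BB$ has finite order}\}.
\]

A \emph{fixed ray} is an injective curve $g:(t_0,\infty)\to\C$, with $t_0\geq-\infty$, which contains no critical point, satisfies
\[
f(g(t))=g(t+1),\qquad \lim_{t\to\infty}g(t)=\infty,
\]
and is maximal with these properties. Rays with the same image are identified, and a piece $g[t,\infty)$ is called a \emph{tail}. The ray \emph{lands} if $t_0=-\infty$ and $g(t)$ has a limit $g(-\infty)\in\C$ as $t\to-\infty$. This limit is a fixed point. The ray \emph{lands alone} if no other fixed ray lands there. These are the invariant dynamic rays of \cite{BF}, parametrized as in \cite{Re}. (If $t_0$ is finite, the ray either has no endpoint or is broken at a critical point, so it does not land in the sense of \cite{BF} either.)

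Suppose that all fixed rays land, and let $\Gamma$ be the union of these rays and their landing points. The components of $\C\setminus\Gamma$ are the \emph{basic regions}, and the fixed points not on $\Gamma$ are the \emph{interior fixed points}.

Next let $z_0$ be a multiple fixed point, so that $f(z)=z+c(z-z_0)^{m+1}+\cdots$ with $c\neq0$ and $m\geq1$. The $m$ directions in which $c(z-z_0)^m<0$ are called \emph{attracting}. By the Leau--Fatou flower theorem \cite[\S10]{Mi}, each has an \emph{immediate basin}. This is a domain which contains a short open segment issuing from $z_0$ in that direction, and in which all orbits converge to $z_0$ without reaching it. The $m$ basins are disjoint, and are called the \emph{virtual fixed points} attached to $z_0$. They do not meet $\Gamma$, whose points are fixed or escape.

Our purpose is to give a simple proof of the following theorem of Benini and Fagella \cite{BF}. For polynomials with connected Julia set it is due to Goldberg and Milnor \cite{GM}.

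\begin{mainthm}
Suppose that every fixed ray of $f\in\BBh$ lands. Then the number of basic regions is finite. In each of them, the number of interior fixed points and the number of virtual fixed points add up to one.
\end{mainthm}

Applied to $f^p$, this gives the corresponding statement for rays of period $p$. The proof has three stages, all under the hypotheses of the Main Theorem.

\begin{propA}
Only finitely many fixed rays fail to land alone at a repelling fixed point, and only finitely many fixed points are interior. The number of basic regions is finite.
\end{propA}

For a fixed point $z$, let $\mu(z)$ be its multiplicity and $\ell(z)$ the number of fixed rays landing at it. By Proposition~A, every set $X\subset\C$ has a finite \emph{excess}
\[
\chi(X)=\sum_{z\in X,\ f(z)=z}\bigl(\mu(z)-\ell(z)\bigr).
\]

\begin{thmB}
$\chi(\C)=1$.
\end{thmB}

If at least two fixed rays land at $z_0$, then these rays and $z_0$ cut the plane into domains, which we call the \emph{sectors} at $z_0$. For such a sector $W$, let $v(W)$ be the number of virtual fixed points attached to $z_0$ that lie in $W$.

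\begin{thmC}
Every sector $W$ satisfies $\chi(W)+v(W)=1$.
\end{thmC}

Proposition~A and Theorem~B are, in slightly different form, results of \cite{BF}. The proof of the Main Theorem given there, the only one we know of, computes the index of $f(z)-z$ along the boundary of a truncated basic region. That boundary is first altered near each of its fixed points, differently at repelling and at parabolic ones. It is then cut into arcs of five types, which are handled with two homotopy lemmas. Further arguments deal with rays that cross the truncating circle several times, and with regions that contain virtual fixed points.

We keep from \cite{BF} the argument principle, the analysis of distant fundamental domains, and the idea of truncating finitely many of them. The simplification comes from counting in a sector. Its boundary has only one fixed point. When that point is the origin, the function
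\[
h(z)=1-f(z)/z
\]
is entire, and its argument along the two boundary rays is controlled by their injectivity alone. This is the method of secants from Hopf's proof of the Umlaufsatz \cite{Ho}. The shape of the rays then plays no role, and the virtual fixed points appear as one term of the count. The Main Theorem follows from Theorems~B and~C by a subtraction. For related index computations, with applications to polynomials, see \cite{BFMOT}.

In \cite{BF} the existence and uniqueness of fixed rays are deduced from the theory of \cite{RRRS}. We prove them directly, by pulling back a model curve in the manner of \cite{DT,SZ}. Apart from the flower theorem, the only dynamical input is the logarithmic change of variable of Eremenko and Lyubich. Standard consequences of the Jordan curve theorem are used freely.

The paper is organized as follows. Section~\ref{sec:prelim} describes the dynamical plane and constructs the fixed rays, and Section~\ref{sec:location} proves Proposition~A. Section~\ref{sec:tools} contains the lemma on secants. In Section~\ref{sec:global} we build a contour and prove Theorem~B. The same contour serves in Section~\ref{sec:local} for Theorem~C and the Main Theorem.

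\section{Preliminaries on the dynamical plane}\label{sec:prelim}

\subsection{Logarithmic branches and fundamental domains}

We write $D_s=\{|z|<s\}$. Let $f\in\BB$, and take $r_0$ with $S(f)\cup\{f(0)\}\subset D_{r_0}$. A \emph{logarithmic branch} of $f$ is a holomorphic map $\phi$ on the half-plane $\{\Re w>\log r_0\}$ such that $f(e^{\phi(w)})=e^w$. We use the following facts from \cite[\S2 and Lemma~1]{EL}. If $f(e^\zeta)=e^w$ and $\Re w>\log r_0$, then exactly one branch sends $w$ to $\zeta$. For every branch, $e^\phi$ maps the half-plane conformally onto a component of $\{|f|>r_0\}$, and
\begin{equation}\label{EL}
|\phi'(w)|\leq\frac{4\pi}{\Re w-\log r_0}.
\end{equation}
In particular $e^\phi$ maps each smaller closed half-plane homeomorphically onto a closed set. Hence $\Re\phi(w)\to\infty$ as $w\to\infty$ in such a half-plane.

The image of a vertical half-line in $\{\Re w=\log r_0+1\}$ under some $e^\phi$ is an analytic arc tending to infinity, on which $|f|=er_0$. Take $r\geq e^{8\pi}r_0$ so large that $D=D_r$ meets this arc, and let $\delta$ be the part of the arc after its last point in $\ov D$. Set
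\[
Z=\ov D\cup\delta,\qquad U=\C\setminus Z,\qquad H=\{\Re w\geq\log r\}.
\]
Then $f(\delta)\subset D$, the domain $U$ is simply connected, and by \eqref{EL} every branch satisfies
\begin{equation}\label{contr}
|\phi(w)-\phi(w')|\leq\tfrac12|w-w'|\qquad(w,w'\in H).
\end{equation}
Fix a component $\Ut$ of $\exp^{-1}(U)$. It is a half-strip in $H$ whose lower and upper sides are lifts of $\delta$.

The components of $f^{-1}(U)$ are the \emph{fundamental domains}. Their closures avoid $\delta$. Since $f$ is locally injective wherever $|f|\geq r$, a compact set meets only finitely many of them. Each fundamental domain $F$ is the image of $\Ut$ under $e^{\phi_F}$ for some branch $\phi_F$. For large $M$, the map $e^{\phi_F}$ sends the connected set $\{w\in H;\ |w|>M\}$ into $U$. After adding a multiple of $2\pi i$ to $\phi_F$, we therefore have
\begin{equation}\label{norm}
\phi_F(w)\in\Ut\quad\text{for all $w\in H$ with $|w|$ large.}
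\end{equation}

We shall cut $U$ as follows (compare \cite[\S2]{Re} and \cite[Lemma~2.1]{BF2}). For $w\in\Ut$, the segment $[w-2\pi i,w+2\pi i]$ starts below $\Ut$ and ends above it. So it contains an arc $\It$ crossing $\Ut$ from the lower side to the upper side. We call $I=\exp\It$ a \emph{cross-section at $w$}. Followed by the piece of $\delta$ between its ends, $I$ forms a Jordan curve which winds once positively around $0$. Let $G$ be the inside of this curve. Then $I$ divides $U$ into the two domains $U\cap G$ and $U\setminus\ov G$. As $w\to\infty$, the domain $G$ eventually contains any given disk.

\subsection{Fixed rays}

\begin{lem}[\bf Existence and uniqueness]\label{rays}
Let $f\in\BBh$. Each fundamental domain $F$ contains a tail of exactly one fixed ray $g_F$. There are no other fixed rays, and the $g_F$ are pairwise disjoint.
\end{lem}

\begin{proof}
\emph{Existence.} For quantities depending on a large parameter, write $w\asymp s$ if $s/M\leq\Re w\leq|w|\leq Ms$ for some constant $M$. Let $\phi$ be a branch of a map in $\BB$ of finite order. We claim that, as $s\to\infty$,
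\[
w\asymp e^s\quad\Longrightarrow\quad\phi(w)\asymp s.
\]
Integrating \eqref{EL} along the real axis up to $\Re w$, and then vertically, gives $|\phi(w)|=O(s)$. Finite order gives $\Re w\leq e^{\rho\Re\phi(w)}$ for some $\rho>0$, which is the lower bound.

Now let $f=f_1\circ\dots\circ f_k$ and $\phi=\phi_F$. Lifting one factor at a time, we see that on a half-plane far to the right $\phi=\phi_k\circ\dots\circ\phi_1$, where $\phi_j$ is a branch of $f_j$. If $E$ is the $k$-th iterate of $\exp$, then $k$ applications of the claim give
\[
\alpha_0(t):=\phi(E(t))\asymp t.
\]
Consider the operator $P\alpha=\phi\circ\alpha\circ E$. With $s=E(t)$ we have
\[
P\alpha_0(t)-\alpha_0(t)=\phi(\alpha_0(s))-\phi(s).
\]
The segment from $s$ to $\alpha_0(s)$ has length $O(s)$, and $\phi'=O(1/s)$ on it. So there are $K$ and $t_*$ such that $|P\alpha_0-\alpha_0|\leq K$ and $\Re\alpha_0\geq\log r+2K$ on $[t_*,\infty)$. By \eqref{contr}, $P$ is a contraction of the complete space of continuous curves on $[t_*,\infty)$ within distance $2K$ of $\alpha_0$. Its fixed point satisfies $\alpha=\phi\circ\alpha\circ E$ and $\alpha(t)\asymp t$.

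If $\alpha(t)=\alpha(t')$, then $\alpha(E^n(t))=\alpha(E^n(t'))$ for all $n$. Hence $E^n(t)\asymp E^n(t')$, which forces $t=t'$. By \eqref{norm}, $\alpha$ eventually lies in $\Ut$. So $e^\alpha$ is eventually an injective curve in $F$, and $f(e^{\alpha(t)})=e^{\alpha(E(t))}$. After a change of parameter turning $E$ into $t\mapsto t+1$, it is a tail of a fixed ray.

\emph{Uniqueness.} Suppose that two fixed rays have tails in $F$. By \eqref{norm}, suitable tails lift to curves $\alpha_1,\alpha_2:[0,\infty)\to\Ut$ with $\phi_F(\alpha_j(t+1))=\alpha_j(t)$. Let $d(t)$ be the distance from $\alpha_1(t)$ to the curve $\alpha_2$. For large $t$, the curve $e^{\alpha_2}$ must meet a cross-section at $\alpha_1(t)$, so $d(t)\leq2\pi$. The point of $\alpha_2$ nearest to $\alpha_1(t+1)$ then has parameter greater than $1$, and \eqref{contr} gives $d(t)\leq d(t+1)/2$. Hence $d(t)=0$ for large $t$, and the rays share a tail. A ray contains no critical point, so it is recovered from any tail by pulling back. The two rays therefore coincide.

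Finally, let $g$ be any fixed ray. For large $t$, both $g(t)$ and $f(g(t))$ lie outside $\ov D$. Since $f(\delta)\subset D$, this gives $g(t)\in U$. So a tail of $g$ lies in $f^{-1}(U)$, and hence in one fundamental domain. If $g_F$ and $g_{F'}$ meet, then the orbit of a common point enters $F\cap F'$, so $F=F'$.
\end{proof}

\section{Fixed points near infinity. Proof of Proposition A}\label{sec:location}

From now on $f\in\BBh$, and all fixed rays of $f$ land.

\begin{lem}[\bf Location]\label{location}
There is $R>r$ such that:
\begin{itemize}
\item[\rm(a)] $\ov{g_F}\subset D_R\cup F$ for every fundamental domain $F$;
\item[\rm(b)] every fixed point outside $D_R$ is repelling, and exactly one fixed ray lands at it.
\end{itemize}
\end{lem}

\begin{proof}
Call $F$ \emph{outer} if $\ov F\cap\ov D=\emptyset$. All but finitely many fundamental domains are outer. For these, $\ov F\subset U$, so by \eqref{norm} and connectedness $\phi_F$ maps the closure of $\Ut$ into $\Ut$. It is a contraction, so $F$ contains exactly one fixed point of $f$, and this point is repelling. Pulling back a tail shows that $g_F$ lies in $F$ and lands at this point.

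A fixed point outside $\ov D$ is not on $\delta$, so it belongs to some $F$. Write it as $e^w$ with $w\in\Ut$. If $|w|$ is large, then \eqref{norm} gives $\phi_F(w)=w$, whereas \eqref{contr} gives $|\phi_F(w)|<|w|$. So the fixed points in any one $F$ form a bounded set. It now suffices to take $R$ such that, for each $F$ that is not outer, $D_R$ contains the fixed points in $F$, the landing point of $g_F$, and $g_F\setminus F$.
\end{proof}

\begin{proof}[Proof of Proposition A]
By (a), the rays form a locally finite family, so only finitely many of them land in $D_R$. There are finitely many fixed points in $D_R$, and the first two assertions follow from (b).

Let $\Gamma'$ be the finite graph formed by the rays that do not land alone and their landing points. It has finitely many complementary components. The remaining rays, with their landing points, are a locally finite family of disjoint slits running to infinity, and removing them does not disconnect any of these components. So each component of $\C\setminus\Gamma'$ contains exactly one basic region.
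\end{proof}

\section{Tools: arguments and secants}\label{sec:tools}

We write $\Delta_\gamma\,q$ for the change of a continuous argument of a function $q$ along a path $\gamma$. If $q$ is entire and $\gamma$ is any closed path avoiding its zeros, the argument principle says that $\Delta_\gamma\,q/2\pi$ is the number of zeros of $q$, each counted with its multiplicity times the winding number of $\gamma$ around it.

Let $X$ be a simply connected domain containing $0$. For $z\in X$ and $w\notin X$, let $A_X(z,w)$ be the argument of $1-z/w$ obtained from $\arg1=0$ by moving from $0$ to $z$ within $X$. It is continuous in $(z,w)$. If $X$ is a disk centered at $0$, it is the principal value and lies in $(-\pi/2,\pi/2)$.

\begin{lem}[\bf Secant Lemma]\label{secant}
Let $g$ be a fixed ray landing at $0$. Then $1-g(t)/g(t+1)$ has a continuous argument $\omega(t)$ such that
\[
\omega(t)=A_X\bigl(g(t),g(t+1)\bigr)
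\]
whenever $X$ is a simply connected domain containing $g[-\infty,t]$ but not $g(t+1)$.
\end{lem}

\begin{proof}
Since $g$ is injective, the function $1-g(s)/g(t+1)$ has no zero on the simply connected set $\{(s,t);\ t\in\mathbb R,\ -\infty\leq s\leq t\}$. It equals $1$ on the edge $s=-\infty$. Take the continuous argument that vanishes on this edge, and let $\omega(t)$ be its value at $s=t$. Then $\omega(t)$ is obtained by moving from $0$ to $g(t)$ along the ray, which is a path in $X$.
\end{proof}

\section{Counting in the plane: proof of Theorem B}\label{sec:global}

\subsection{The contour}

Let $R$ be as in Lemma~\ref{location}, and let $\FF$ be the set of the $N$ fundamental domains that meet $D_R$. Given a cross-section $I$, we call $J_F=e^{\phi_F}(\It)$ the \emph{tip} of $F$. We choose $I$ so far out that, for every $F\in\FF$:
\begin{itemize}
\item[(i)] $G$ contains $f(\ov{D_R})$ and the landing point of $g_F$;
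\item[(ii)] $J_F\subset U\setminus I$;
\item[(iii)] from its first point on $J_F$ onwards, $g_F$ lies in $U\setminus\ov{D_R}$.
\end{itemize}
Conditions (i) and (iii) can be met because $\partial G$ and $J_F$ tend to infinity. Condition (ii) follows from \eqref{norm}, since $\It$ has length at most $4\pi$ and $|\phi_F(w)|\leq|w|/2+O(1)$. Put
\[
\Omega=D_R\cup\bigcup_{F\in\FF}\bigl(F\cap f^{-1}(G)\bigr),\qquad
Y=\{z\notin\ov D;\ f(z)\in Z\}.
\]
By (i), $f(\Omega)\subset G$, and each set $F\cap f^{-1}(G)$ with $F\in\FF$ meets $D_R$. So $\Omega$ is a connected union of finitely many Jordan domains with piecewise analytic boundaries. Hence the unbounded component of $\C\setminus\ov\Omega$ is bounded by a Jordan curve $\Lambda$, which we orient positively.

\begin{lem}[\bf The contour]\label{contour}\
\begin{itemize}
\item[\rm(a)] $\Lambda$ consists of the $N$ tips, each run in the direction of $I$, and of arcs in $Y$.
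\item[\rm(b)] The fixed rays landing inside $\Lambda$ are the $g_F$ with $F\in\FF$. Each first meets $\Lambda$ at an inner point $g_F(T)$ of $J_F$, and $g_F[-\infty,T+1)\subset G$.
\item[\rm(c)] The tips lie in $U\cap G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A point $z\in\partial\Omega\setminus Y$ lies in a fundamental domain $F$. This domain meets $\Omega$, so $F\in\FF$. Also $f(z)\in U\cap\partial G$, so $z\in J_F$. Conversely, for $F\in\FF$ the tip $J_F$ has $F\cap f^{-1}(G)$ on its left. On its right it has $F\setminus f^{-1}(\ov G)$, which is connected, unbounded and disjoint from $\ov\Omega$. So $J_F\subset\Lambda$, with the stated orientation.

(b) If $F\notin\FF$, then $\ov{g_F}\subset F$ by Lemma~\ref{location}(a). Moreover $F$ lies outside $\Lambda$, being connected, unbounded and disjoint from $\ov\Omega$. If $F\in\FF$, then by Lemma~\ref{location}(a) and (i) the ray $g_F$ lands in $\Omega$, and it first meets $\partial\Omega$ at a point $g_F(T)$ of $F$. This is an inner point of $J_F$, and $g_F[-\infty,T+1)\subset f(\Omega)\subset G$.

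(c) By (ii), $J_F$ lies in $U$ and avoids $\partial G$. By (b), it contains the point $g_F(T)\in G$.
\end{proof}

\subsection{The argument of $h$ on the contour}

Recall that $h(z)=1-f(z)/z$, and fix a continuous argument $\arg_U$ on $U$.

\begin{lem}[\bf One turn for each tip]\label{theta}
The function $h$ has no zero on $\Lambda$. It has an argument $\theta$ which is continuous along $\Lambda$, except that it drops by $2\pi$ at the final end of each tip. There is one constant $\kappa\in\pi+2\pi\Z$ such that, at all inner points of all tips,
\begin{equation}\label{tip}
\theta(z)=\arg_Uf(z)-\arg_Uz+A_G(z,f(z))+\kappa.
\end{equation}
\end{lem}

\begin{proof}
We define $\theta(z)$ by continuing the argument of $1-w/z$, starting from $\arg1=0$, as $w$ moves from $0$ to $f(z)$ along a path avoiding $z$.

For $z\in Y$ we use the path in $Z$ which runs first along a radius of $D$ and then, if necessary, along $\delta$. It avoids $z$: either $f(z)\in\ov D$ and the path stays in $\ov D$, or $f(z)\in\delta$ and then $z\notin Z$. This defines $\theta$ continuously on $Y$.

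For $z\in U\cap G$ and $w\in I$, let $B(z,w)$ be the argument of $1-w/z$ obtained by moving in $Z$ to the initial end of $I$, and then along $I$ to $w$. At inner points of the tips we put $\theta(z)=B(z,f(z))$, as Lemma~\ref{contour}(c) allows. At the initial end of a tip the two definitions agree. At the final end the two paths differ by the loop $\partial G$, which winds once around $z$. So there the second definition exceeds the first by $2\pi$.

Finally, $1-w/z=-(w/z)(1-z/w)$. Hence the continuous function
\[
B(z,w)-\arg_Uw+\arg_Uz-A_G(z,w)
\]
takes its values in $\pi+2\pi\Z$. It is therefore constant on the connected set $(U\cap G)\times(U\cap I)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{theta}, $\Delta_\Lambda h=2\pi N$. Since $f(z)-z=-zh(z)$, there are $N+1$ fixed points inside $\Lambda$, counted with multiplicity. Exactly $N$ fixed rays land there, by Lemma~\ref{contour}(b). The fixed points outside $\Lambda$ contribute nothing to $\chi$, by Lemma~\ref{location}(b).
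\end{proof}

\section{Counting in a sector. Proof of the Main Theorem}\label{sec:local}

\subsection*{Proof of Theorem C}

Let $W$ be a sector at $z_0$, and put $v=v(W)$. The class $\BBh$ is invariant under conjugation by translations. So we may assume that $z_0=0$, and carry out the preceding constructions for this choice of origin. Then $h$ is entire, and its zeros other than $0$ are the nonzero fixed points of $f$, with the same multiplicities.

Let $g_1$ and $g_2$ be the rays bounding $W$, oriented towards infinity, with $W$ on the left of $g_1$. We compute the change of $\arg h$ along a path that runs out along $g_1$, crosses to $g_2$ along $\Lambda$, returns along $g_2$, and closes up near $0$.

\medskip\noindent\emph{The large arc.}
Let $b_j=g_j(T_j)$ be the first point of $g_j$ on $\Lambda$, and let $\beta$ be the positively oriented arc of $\Lambda$ from $b_1$ to $b_2$. Together with the pieces $g_j[-\infty,T_j]$, it bounds a Jordan domain $W_\beta$. By (iii), the domains $W_\beta$ and $W$ have the same oriented boundary in $D_R$. So they coincide in $D_R$, and $\chi(W_\beta)=\chi(W)$ by Lemma~\ref{location}(b).

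Let $n$ be the number of fixed rays landing in $W_\beta$. Rays are disjoint, and no ray lands at $0$ through $W$. So by Lemma~\ref{contour}(b), these $n$ rays are the ones whose tips lie entirely in $\beta$. The arc $\beta$ passes the final ends of these $n$ tips and of the tip containing $b_1$. By Lemma~\ref{theta},
\begin{equation}\label{far}
\Delta_\beta h=\theta(b_2)-\theta(b_1)+2\pi(n+1).
\end{equation}

\noindent\emph{The two rays.}
Fix a continuous argument $\arg_W$ on the simply connected set $\ov W\setminus\{0\}$, and let $\omega_j$ be the function given by the Secant Lemma for $g_j$. Because of the factorization
\begin{equation}\label{factor}
h(z)=-\frac{f(z)}{z}\Bigl(1-\frac{z}{f(z)}\Bigr),
\end{equation}
the function
\[
\Theta_j(t)=\arg_Wg_j(t+1)-\arg_Wg_j(t)+\omega_j(t)+\kappa
\]
is a continuous argument of $h(g_j(t))$. By (iii), the arc $g_j[T_j,T_j+1]$ lies in $U$, so $\arg_W$ and $\arg_U$ have the same increment along it. By Lemma~\ref{contour}(b), the Secant Lemma applies at $T_j$ with $X=G$. Comparing with \eqref{tip}, we get
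\begin{equation}\label{match}
\Theta_j(T_j)=\theta(b_j).
\end{equation}

\noindent\emph{The small arc.}
Points of $g_1$ arbitrarily close to $0$ escape, so the multiplier $\lambda=f'(0)$ satisfies $|\lambda|\geq1$. Let $\eta$ be the local inverse of $f$ fixing $0$. For small $\epsilon>0$, let $g_j(t_j+1)$ be the first point of $g_j$ on $\partial D_\epsilon$. Let $\sigma$ be the counterclockwise arc of this circle from $g_1(t_1+1)$ to $g_2(t_2+1)$. We have $\eta(g_j(t+1))=g_j(t)$ for all $t\leq t_j$, so $\gamma=\eta(\sigma)$ runs from $g_1(t_1)$ to $g_2(t_2)$. With the initial pieces of the rays, $\sigma$ and $\gamma$ bound Jordan domains $W_\sigma$ and $W_\gamma=\eta(W_\sigma)$. Both lie on the left of $g_1$, so both coincide with $W$ near $0$. We claim that
\begin{equation}\label{near}
\Delta_\gamma h=\Theta_2(t_2)-\Theta_1(t_1)+2\pi v.
\end{equation}

We treat the two factors in \eqref{factor} separately. In $\ov{W_\sigma}\setminus\{0\}$, the arc $\sigma$ is homotopic to a path that runs down $g_1$, crosses $W$ near $0$, and runs up $g_2$. So the change of argument along $\sigma$ is the difference of the values of $\arg_W$ at its ends. The same holds for $\gamma$. Hence the factor $f(z)/z$ accounts exactly for the terms $\arg_W$ in \eqref{near}.

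The second factor equals $p(w)=1-\eta(w)/w$, where $w=f(z)\in\sigma$. It remains to show that
\[
\Delta_\sigma\,p=\omega_2(t_2)-\omega_1(t_1)+2\pi v.
\]
By the Secant Lemma with $X=D_\epsilon$, both numbers $\omega_j(t_j)$ lie in $(-\pi/2,\pi/2)$.

If $\lambda\neq1$, then $v=0$, and on $\sigma$ the function $p$ is close to $1-1/\lambda$, which has positive real part. The formula follows.

If $f(z)=z+cz^{m+1}+\cdots$ with $c\neq0$ and $m\geq1$, then $p(w)=cw^m(1+O(\epsilon))$ on $\sigma$. So the formula holds with $v$ replaced by the number of points of $\sigma$ at which $cw^m<0$, that is, by the number of attracting directions that $\sigma$ crosses. For small $\epsilon$, a radius of $D_\epsilon$ in an attracting direction lies in the corresponding virtual fixed point, and so avoids the rays. Thus it ends on $\sigma$ if and only if this virtual fixed point lies in $W$. The number in question is therefore $v$, and \eqref{near} is proved.

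\medskip\noindent\emph{The sum.}
Consider the closed path formed by $g_1[t_1,T_1]$ and $\beta$, followed by $g_2[t_2,T_2]$ and $\gamma$ run backwards. By \eqref{far}, \eqref{match} and \eqref{near}, the change of $\arg h$ along it is $2\pi(n+1-v)$. As a cycle, this path equals $\partial W_\beta-\partial W_\gamma$. It does not wind around $0$, because the two domains coincide near $0$. For small $\epsilon$, there is no other fixed point in $\ov{W_\gamma}$. By the argument principle, $W_\beta$ contains $n+1-v$ fixed points, counted with multiplicity. Since $n$ fixed rays land in $W_\beta$, we conclude that $\chi(W)=\chi(W_\beta)=1-v$. \qed

\subsection*{Proof of the Main Theorem}

Finiteness was shown in Proposition~A. Let $V$ be a basic region, and let $V'$ be the component of $\C\setminus\Gamma'$ containing it. Let $z_1,\dots,z_q$, with $q\geq0$, be the landing points on $\partial V'$, and let $W_j$ be the sector at $z_j$ that contains $V'$. For $i\neq j$, the rays landing at $z_i$ lie in $W_j$. Hence the sets $\C\setminus W_j$ are pairwise disjoint, and their union is the complement of $V'$. By Theorems~B and~C, $\chi(\C\setminus W_j)=v(W_j)$. Therefore
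\begin{equation}\label{final}
\chi(V')+\sum_{j=1}^q v(W_j)=\chi(\C)=1.
\end{equation}

At most one fixed ray lands at any fixed point $z\in V'$. So $\mu(z)-\ell(z)$ is the number $\mu(z)-1$ of virtual fixed points attached to $z$, plus one if $z$ is interior. Virtual fixed points are connected and avoid $\Gamma$. Those lying in $V$ are thus the ones attached to points of $V'$, together with the $v(W_j)$ attached to each $z_j$ from within $W_j$. The left side of \eqref{final} is therefore the number of interior fixed points in $V$ plus the number of virtual fixed points in $V$. \qed

\end{document}
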